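\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Integer points in a simplex and difference equations]
{Integer points in a simplex and difference equations:
a short proof of the Hardy--Littlewood asymptotics in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\def\bfn{\mathbf{n}}
\def\bfu{\mathbf{u}}
\def\bfw{\mathbf{w}}
\def\bfx{\mathbf{x}}
\def\bfy{\mathbf{y}}
\def\one{\mathbf{1}}
\def\Qq{\mathbb{Q}}
\def\Rr{\mathbb{R}}
\def\Zz{\mathbb{Z}}
\def\BBB{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
Let $w_1,\dots,w_d$ be positive numbers with irrational ratios, and let
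\[
N^{-}(t;\bfw)=\#\{\bfn\in\Zz^d_{>0}:\ w_1n_1+\dots+w_dn_d<t\}.
\]
Skriganov showed that, under a multiplicative Diophantine condition,
$N^{-}(t;\bfw)$ is approximated by a multiple Bernoulli polynomial, with an
error controlled by a sum with small denominators. We give a short proof of
his Main Theorem, uniformly over all shifts of the simplex. The proof is an
induction on $d$ with functions of one real variable. It rests on the Fourier
series of the sawtooth function and on the fact that a continuous function
with two incommensurable periods is constant. As in Skriganov's work, the
theorem implies that the error is

\textit{(i)} $O((\log t)^{d+\epsilon})$ for almost all directions of $\bfw$;

\textit{(ii)} $O(t^{\epsilon})$ for algebraic weights linearly independent
over $\Qq$.
\end{abstract}

\maketitle

\section*{Contents}

\noindent 1. Introduction

\noindent 2. Multiple Bernoulli polynomials

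\noindent 3. Multiplicative Diophantine approximation

\noindent 4. Main results

\noindent 5. Two identities for the error term

\noindent 6. The smoothed expansion. Proof of the Main Theorem

References

\section{Introduction}

One of the oldest lattice point problems asks for the number of integer
points in a large right-angled simplex. For $\bfw=(w_1,\dots,w_d)\in\Rr^d_{>0}$
and $t>0$, the open and the closed simplex contain, respectively,
\[
N^{-}(t;\bfw)=\#\{\bfn\in\Zz^d_{>0}:\bfw\cdot\bfn<t\},\qquad
N^{+}(t;\bfw)=\#\{\bfn\in\Zz^d_{\ge0}:\bfw\cdot\bfn\le t\}
\]
such points. Integer weights lead to Ehrhart theory, see \cite{BR}. Here all
the ratios $\theta_{j,l}=w_l/w_j$, $l\ne j$, will be irrational. We write
$\langle x\rangle=\min_{n\in\Zz}|x-n|$, $e(x)=e^{2\pi ix}$ and
$\one=(1,\dots,1)$.

For $d=2$, Hardy and Littlewood \cite{HL1,HL2} approximated $N^{\mp}$ by a
quadratic polynomial and obtained the following error bounds.

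\textit{(i)} $O(\log t)$, if $\theta_{1,2}$ has bounded partial quotients.

\textit{(ii)} $O(t^{\frac{\kappa}{1+\kappa}+\epsilon})$, if
$m^{1+\kappa}\langle\theta_{1,2}\,m\rangle$, $m\in\Zz_{>0}$, is bounded away
from zero.

In dimension $d$, Spencer \cite{Sp} obtained the error
$O((\log t)^{d+\epsilon})$ for almost all $\bfw$. Borda \cite{Bo} obtained
$O(t^{\frac{(d-1)(d-2)}{2d-3}+\epsilon})$ for algebraic weights whose
reciprocals are the legs of the simplex, assuming the weights linearly
independent over $\Qq$. Recently Skriganov \cite{Sk} extended \textit{(ii)} to
all dimensions and reduced Borda's bound to $O(t^{\epsilon})$. He derives
these results from his Main Theorem \cite[Theorem 4.1]{Sk}, which bounds the
error for shifted simplices in terms of the sums
\[
\sum_{m\le T}\frac{1}{m\prod_{l\ne j}\langle\theta_{j,l}\,m\rangle}\,.
\]

The purpose of this paper is to give a simpler proof of that theorem. The
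proof in \cite[Sections 5--7]{Sk} is a Fourier analysis in the shift, on the
$d$-dimensional torus. It computes the Fourier transform of the simplex on
each coordinate subspace, symmetrizes the result by partial fractions, matches
it with the Fourier coefficients of a periodized multiple Bernoulli
polynomial, and then smooths in $d$ variables. None of these computations is
needed below.

Our argument runs as follows. A shift of the simplex amounts to a shift of
$t$, so there is only one variable. We write down a trigonometric series which
should equal the smoothed error term. Taking the difference with step $w_l$
turns both the error term and the series into the same objects with the weight
$w_l$ deleted. By induction on $d$, their difference therefore has the periods
$w_1$ and $w_2$, so it is constant. Its mean value is zero, so it vanishes.
The smoothing is then removed by the monotonicity of $N^{-}$.

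The whole proof consists of Lemma~\ref{lem:P}, formula \eqref{eq:shift} and
Sections~\ref{sec:id} and~\ref{sec:proof}. It uses no result of \cite{Sk}.
The two propositions of Section~\ref{sec:dio} are known and serve only for the
corollaries; we prove them to keep the paper self-contained.

\medskip

Some comments on the origin of the ingredients are in order.

The series \eqref{eq:W} is not new. Without smoothing it is written down
formally at the end of \cite[Section 6]{Sk}, and for $d=2$ it goes back to
\cite{HL2}. Its terms are the residues of $e^{st}/(s\prod_j(e^{w_js}-1))$ at
the nonzero poles, so it also belongs to the complex-analytic approach of
\cite{HL2,Sp}. Reaching it by that route requires an inversion formula and
estimates on contours passing between the poles, which the induction avoids.

The recursion in the number of weights is classical; see \cite{Le} for
simplices and \cite{No} for Bernoulli polynomials. For integer weights, Fel
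and Rubinstein \cite{FR} used it to derive Sylvester's waves. Uniqueness by
means of two incommensurable periods is a familiar device in the theory of
analytic difference equations, see \cite{Ru}. Removing a smoothing by
monotonicity is standard, and is also done in \cite{Sk}. What we contribute is
the observation that these devices together prove the expansion with almost no
computation.

\section{Multiple Bernoulli polynomials}

For $d\ge1$ and $\bfw\in\Rr^d_{>0}$, the \textit{multiple Bernoulli
polynomials} $\BBB_k$ and their centered versions $\BBB_k^{\star}$ are given by
\[
e^{st}\prod_{j=1}^d\frac{w_js}{e^{w_js}-1}
=\sum_{k\ge0}\BBB_k(t;\bfw)\frac{s^k}{k!},\qquad
\BBB_k^{\star}(t;\bfw)=\BBB_k\bigl(t+\tfrac12\,\bfw\cdot\one;\bfw\bigr).
\]
We need only the polynomial of degree $d$
\begin{equation}\label{eq:P}
P(t;\bfw)=\frac{\BBB_d(t;\bfw)}{d!\,w_1\cdots w_d}
=[s^0]\ \frac{e^{st}}{\prod_{j=1}^d(e^{w_js}-1)}\,,
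\end{equation}
where $[s^0]$ denotes the constant term of the Laurent expansion at $s=0$.
For $d=1$ it equals $t/w_1-1/2$. For $d\ge2$, let $\bfw^{(l)}$ be the vector
$\bfw$ with its $l$-th coordinate deleted.

\begin{lemma}\label{lem:P}
For $d\ge2$ and $1\le l\le d$,
\[
P(t+w_l;\bfw)-P(t;\bfw)=P(t;\bfw^{(l)}),\qquad
\int_{[0,1]^d}P(t+\bfw\cdot\bfx;\bfw)\,d\bfx=\frac{t^d}{d!\,w_1\cdots w_d}\,.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:P}, the first operation multiplies $e^{st}$ by $e^{w_ls}-1$. The
second multiplies it by $\prod_j(e^{w_js}-1)/(w_js)$, and
$[s^0]\,s^{-d}e^{st}=t^d/d!$.
\end{proof}

\section{Multiplicative Diophantine approximation}\label{sec:dio}

The \textit{inclines} $\Theta=(\theta_{j,l})$ depend only on the unit vector
$\widehat\bfw=\bfw/|\bfw|$. Put
\[
\Pi_j(m)=\prod_{l\ne j}\langle\theta_{j,l}\,m\rangle,\qquad
S(\Theta,T)=\sum_{j=1}^d\ \sum_{1\le m\le T}\frac1{m\,\Pi_j(m)}\,.
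\]
Note that $S(\Theta,T)\ge1$ for $T\ge1$. We keep the terminology of \cite{Sk}.

\begin{definition}
Let $\kappa>0$. The inclines are \textit{$\kappa$-multiplicatively
approximable} if there is $c>0$ such that
\begin{equation}\label{eq:dio}
m^{1+\kappa}\,\Pi_j(m)\ge c\qquad(m\in\Zz_{>0},\ 1\le j\le d).
\end{equation}
They are \textit{badly multiplicatively approximable} if this is so for every
$\kappa>0$.
\end{definition}

Condition \eqref{eq:dio} forces all $\theta_{j,l}$, $l\ne j$, to be
irrational. It passes from $\bfw$ to $\bfw^{(l)}$, because deleting a factor
only increases $\Pi_j(m)$.

Schmidt's theorem \cite[Chapter VI, Theorem 1B]{Sc} states that if
$1,\alpha_1,\dots,\alpha_n$ are real algebraic numbers linearly independent
over $\Qq$ and $\kappa>0$, then
$m^{1+\kappa}\langle\alpha_1m\rangle\cdots\langle\alpha_nm\rangle<1$ for only
finitely many $m\in\Zz_{>0}$. Hence algebraic weights linearly independent
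over $\Qq$ have badly multiplicatively approximable inclines.

The rest of this section is not used in the proof of the Main Theorem. The
first proposition is essentially due to Spencer \cite{Sp}. The second, with
the spacing argument that proves it, is due to Skriganov
\cite[Proposition 3.2]{Sk}. In both, $d\ge2$ and $T\ge1$.

\begin{proposition}\label{prop:metric}
For almost all $\widehat\bfw$, the inclines are badly multiplicatively
approximable and $S(\Theta,T)\ll_{\widehat\bfw,\epsilon}(\log 2T)^{d+\epsilon}$
for every $\epsilon>0$.
\end{proposition}

\begin{proof}
Both claims follow if, for each $j$ and each rational $\epsilon>0$, the series
\[
\sum_{m\ge1}\frac{1}{m\,(\log 2m)^{d+\epsilon}\,\Pi_j(m)}
\]
converges for almost all $\widehat\bfw$. The map
$\widehat\bfw\mapsto(\theta_{j,l})_{l\ne j}$ is a diffeomorphism onto
$\Rr^{d-1}_{>0}$, so by periodicity we may use Lebesgue measure on
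$[0,1]^{d-1}$. The function
$g_m=\prod_{l\ne j}\min(m^2,\langle\theta_{j,l}\,m\rangle^{-1})$ has integral
$O((\log 2m)^{d-1})$. Thus the series with $g_m$ in place of $1/\Pi_j(m)$
converges almost everywhere. By the Borel--Cantelli lemma, at almost every
point $g_m=1/\Pi_j(m)$ for all large $m$.
\end{proof}

\begin{proposition}\label{prop:kappa}
If \eqref{eq:dio} holds, then $S(\Theta,T)\ll T^{\kappa}(\log 2T)^{d-2}$.
\end{proposition}

\begin{proof}
Fix $j$ and $M\ge1$. Let $x_l(m)\in(-\frac12,\frac12)$ be congruent to
$\theta_{j,l}\,m$ modulo $1$. Divide the integers $1\le m\le M$ into classes
according to the signs of the $x_l(m)$, $l\ne j$, and the integers $k_l\ge1$
with $2^{-k_l-1}<|x_l(m)|\le2^{-k_l}$. There are $O(k^{d-2})$ classes with a
given $k=\sum_{l\ne j}k_l$.

If $q$ is a member of such a class, or a positive difference of two members,
then $\Pi_j(q)\le2^{-k}$, so $q\ge(c\,2^k)^{1/(1+\kappa)}$. The class
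therefore has at most $M(c\,2^k)^{-1/(1+\kappa)}$ members, and it is empty
unless $c\,2^k\le M^{1+\kappa}$. Since $1/\Pi_j(m)<2^{k+d-1}$ on the class,
\[
\sum_{m\le M}\frac1{\Pi_j(m)}
\ll M\sum_{c\,2^k\le M^{1+\kappa}}k^{d-2}\,2^{\frac{\kappa k}{1+\kappa}}
\ll M^{1+\kappa}(\log 2M)^{d-2}.
\]
Now apply this to the ranges $M/2<m\le M$ with $M=T,T/2,T/4,\dots$ and sum.
\end{proof}

\section{Main results}

Let $d\ge2$. The open simplex shifted by $\bfu\in\Rr^d$ contains
\[
N(t;\bfw,\bfu)=\#\{\bfx\in\Zz^d:\ x_j>u_j\text{ for all }j,\
\bfw\cdot(\bfx-\bfu)<t\}
\]
integer points. Let $\{\bfu\}$ be the vector of fractional parts of $\bfu$,
and let $((\bfu))=\{\bfu\}-\frac12\one$. Define the error terms by
\begin{align*}
N(t;\bfw,\bfu)&=\frac{\BBB^{\star}_d\bigl(t+\bfw\cdot((\bfu));\bfw\bigr)}
{d!\,w_1\cdots w_d}+R(t;\bfw,\bfu),\\
N^{\mp}(t;\bfw)&=\frac{\BBB^{\star}_d\bigl(t\mp\frac12\bfw\cdot\one;\bfw\bigr)}
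{d!\,w_1\cdots w_d}+R^{\mp}(t;\bfw).
\end{align*}
The three leading terms are the values of $P(\,\cdot\,;\bfw)$ at
$t+\bfw\cdot\{\bfu\}$, at $t$, and at $t+\bfw\cdot\one$. The substitutions
$\bfn=\bfx-\bfu+\{\bfu\}$ and $\bfn\mapsto\bfn+\one$ give
$N(t;\bfw,\bfu)=N^{-}(t+\bfw\cdot\{\bfu\};\bfw)$ and
$N^{+}(t;\bfw)=N^{-}(t+\bfw\cdot\one+0;\bfw)$, where $\pm0$ indicates a
one-sided limit. Hence, for every $\bfu$,
\begin{equation}\label{eq:shift}
R(t;\bfw,\bfu)=R^{-}(t+\bfw\cdot\{\bfu\};\bfw),\qquad
R^{+}(t;\bfw)=R^{-}(t+\bfw\cdot\one+0;\bfw).
\end{equation}
Compare the Invariance Principle \cite[Proposition 4.1]{Sk}.

\begin{theorem}[\textbf{The Main Theorem}]\label{thm:main}
Let the inclines be $\kappa$-multiplicatively approximable, and let
$\epsilon>0$. Then, for all $t>0$ and $T\ge1$,
\begin{equation}\label{eq:main}
\sup_{\bfu\in\Rr^d}|R(t;\bfw,\bfu)|\ \ll_{\widehat\bfw,\epsilon}\
S(\Theta,T^{1+\epsilon})+T^{-1}\bigl(t/|\bfw|\bigr)^{d-1}.
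\end{equation}
The same bound holds for the one-sided limits $R(t\pm0;\bfw,\bfu)$.
\end{theorem}

This contains \cite[Theorem 4.1]{Sk}, where the shifts are restricted by
$\langle u_j\rangle\ge\delta$ and the constant may depend on $\delta$. The
factor $|\bfw|$ only records that the problem is unchanged when $t$ and $\bfw$
are multiplied by the same number. We regard $\kappa$ and $c$ as fixed
together with $\widehat\bfw$.

Before turning to the proof, we deduce the bounds of
\cite[Theorems 4.2 and 4.3]{Sk}.

\begin{theorem}[\textbf{The Hardy--Littlewood asymptotics in dimension $d$}]
\label{thm:HL}
Let $E(t)$ be any of $R^{-}(t;\bfw)$, $R^{+}(t;\bfw)$, $R(t;\bfw,\bfu)$, or
one of their one-sided limits. The following hold as $t\to\infty$, for every
$\epsilon>0$ and uniformly in $\bfu$.

\textit{(i)} For almost all $\widehat\bfw$,
$E(t)\ll_{\bfw,\epsilon}(\log t)^{d+\epsilon}$.

\textit{(ii)} If the inclines are $\kappa$-multiplicatively approximable, then
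$E(t)\ll_{\bfw,\epsilon}t^{\frac{\kappa}{1+\kappa}(d-1)+\epsilon}$. If they
are badly multiplicatively approximable, in particular if the weights are
algebraic and linearly independent over $\Qq$, then
$E(t)\ll_{\bfw,\epsilon}t^{\epsilon}$.
\end{theorem}

\begin{proof}
By \eqref{eq:shift}, it suffices to treat $R^{-}(t;\bfw)=R(t;\bfw,\mathbf0)$.
For \textit{(i)}, take $T=t^{d-1}$ in \eqref{eq:main} and use
Proposition~\ref{prop:metric}. For \textit{(ii)}, take
$T=t^{(d-1)/(1+\kappa)}$ and use Proposition~\ref{prop:kappa}. The last
assertion follows by choosing $\kappa$ small.
\end{proof}

\section{Two identities for the error term}\label{sec:id}

From now on we work with $R^{-}(t;\bfw)=N^{-}(t;\bfw)-P(t;\bfw)$, which is
defined for every $d\ge1$. The counting function obeys the same two rules as
the polynomial.

\begin{lemma}\label{lem:R}
For $d\ge2$, $1\le l\le d$ and $t>0$,
\begin{gather}
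R^{-}(t+w_l;\bfw)-R^{-}(t;\bfw)=R^{-}(t;\bfw^{(l)}),\label{eq:diff}\\
\int_{[0,1]^d}R^{-}(t+\bfw\cdot\bfx;\bfw)\,d\bfx=0.\label{eq:mean}
\end{gather}
\end{lemma}

\begin{proof}
Among the points counted by $N^{-}(t+w_l;\bfw)$, there are $N^{-}(t;\bfw)$
with $n_l\ge2$ and $N^{-}(t;\bfw^{(l)})$ with $n_l=1$. Next, the cubes
$\bfn-[0,1]^d$, $\bfn\in\Zz^d_{>0}$, tile the positive orthant, so
\[
\int_{[0,1]^d}N^{-}(t+\bfw\cdot\bfx;\bfw)\,d\bfx
=\operatorname{vol}\{\bfy\in\Rr^d_{\ge0}:\bfw\cdot\bfy<t\}
=\frac{t^d}{d!\,w_1\cdots w_d}\,.
\]
Subtract the two identities of Lemma~\ref{lem:P}.
\end{proof}

\section{The smoothed expansion. Proof of the Main Theorem}\label{sec:proof}

Let $\varphi\in C^\infty(\Rr)$ be supported in $[0,1]$, and write
$\widetilde\varphi(\xi)=\int\varphi(y)e(\xi y)\,dy$. For $d\ge1$, weights
satisfying \eqref{eq:dio}, and $t>0$, put
\begin{align}
F(t;\bfw)&=\int R^{-}(t+y;\bfw)\,\varphi(y)\,dy,\notag\\
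W(t;\bfw)&=\sum_{j=1}^d\ \sum_{m\ne0}
\frac{\widetilde\varphi(m/w_j)\,e(mt/w_j)}
{2\pi i\,m\prod_{l\ne j}\bigl(e(\theta_{j,l}\,m)-1\bigr)}\,.\label{eq:W}
\end{align}
(For $d=1$ the empty products equal $1$, and \eqref{eq:dio} is automatic.)
Since $|e(x)-1|\ge4\langle x\rangle$, each denominator has modulus at least
$|m|\,\Pi_j(|m|)\ge c|m|^{-\kappa}$, while $\widetilde\varphi$ decays faster
than any power. So the series converges absolutely and uniformly. Both $F$ and
$W$ are continuous in $t$.

\begin{proposition}[\textbf{The Expansion}]\label{prop:exp}
We have $F(t;\bfw)=W(t;\bfw)$ for all $t>0$.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=1$ and almost all $t>0$,
\[
R^{-}(t;w_1)=\frac12-\Bigl\{\frac t{w_1}\Bigr\}
=\sum_{m\ne0}\frac{e(mt/w_1)}{2\pi i\,m}\,.
\]
This series converges in $L^2$ on bounded intervals, so it may be integrated
against $\varphi$ term by term. This gives $F=W$.

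Let $d\ge2$ and $G(t)=F(t;\bfw)-W(t;\bfw)$. Apply the operation
$f(t)\mapsto f(t+w_l)-f(t)$. By \eqref{eq:diff}, it turns $F(t;\bfw)$ into
$F(t;\bfw^{(l)})$. In \eqref{eq:W}, it multiplies the term $(j,m)$ by
$e(\theta_{j,l}\,m)-1$. This kills the terms with $j=l$ and cancels the
$l$-th factor of the denominator in all the others, so $W(t;\bfw)$ turns into
$W(t;\bfw^{(l)})$. By the induction hypothesis,
\[
G(t+w_l)=G(t)\qquad(t>0,\ 1\le l\le d).
\]
Thus $G$ extends to a continuous function on $\Rr$ with the periods $w_1$ and
$w_2$. As $w_1\Zz+w_2\Zz$ is dense in $\Rr$, the function $G$ is constant.

To find the constant, replace $t$ by $t+\bfw\cdot\bfx$ and integrate over
$\bfx\in[0,1]^d$. The integral of $F$ vanishes by \eqref{eq:mean}. The
integral of the term $(j,m)$ of $W$ vanishes because
$\int_0^1e(mx_j)\,dx_j=0$. Hence $G=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
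By scaling we may assume $|\bfw|=1$, and we drop $\bfw$ from the notation. Fix
a smooth function $\omega\ge0$ supported in $[0,1]$ with $\int\omega=1$, and
take $\varphi(y)=T\omega(Ty)$. For every $A>0$,
\[
\widetilde\varphi(m/w_j)=\widetilde\omega\bigl(m/(Tw_j)\bigr)
\ll_A\min\bigl(1,(T/|m|)^A\bigr).
\]
Proposition~\ref{prop:exp} therefore gives, for all $t>0$,
\begin{equation}\label{eq:F}
|F(t)|\ll_A\Sigma_A(T):=\sum_{j=1}^d\sum_{m\ge1}
\frac{\min\bigl(1,(T/m)^A\bigr)}{m\,\Pi_j(m)}\,.
\end{equation}

Let $t>1$. Since $N^{-}$ is non-decreasing and $\varphi$ is a probability
density on $[0,T^{-1}]$,
\[
\int N^{-}(t-T^{-1}+y)\,\varphi(y)\,dy\ \le\ N^{-}(t)\ \le\
\int N^{-}(t+y)\,\varphi(y)\,dy .
\]
The polynomial $P$ varies by $O(T^{-1}t^{d-1})$ on $[t-T^{-1},t+T^{-1}]$.
Subtracting $P(t)$, we get
\[
F(t-T^{-1})-O(T^{-1}t^{d-1})\ \le\ R^{-}(t)\ \le\ F(t)+O(T^{-1}t^{d-1}).
\]
For $0<t\le1$ we have $R^{-}(t)=O(1)$, and $\Sigma_A(T)\ge1$. So by
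\eqref{eq:F},
\begin{equation}\label{eq:R}
|R^{-}(t)|\ll_A\Sigma_A(T)+T^{-1}t^{d-1}\qquad(t>0).
\end{equation}

Choose $A=(\kappa+2)(1+\epsilon)/\epsilon$. The terms of $\Sigma_A(T)$ with
$m\le T^{1+\epsilon}$ contribute at most $S(\Theta,T^{1+\epsilon})$. If
$m>T^{1+\epsilon}$, then $(T/m)^A\le m^{-\kappa-2}$, and by \eqref{eq:dio} the
term is at most $c^{-1}m^{-2}$. Hence
$\Sigma_A(T)\le S(\Theta,T^{1+\epsilon})+O(1)$.

Finally, by \eqref{eq:shift} a shift $\bfu$ replaces $t$ by a number in
$[t,t+d]$, and $T^{-1}(t+d)^{d-1}\ll T^{-1}t^{d-1}+1$. The terms $O(1)$ are
absorbed by $S\ge1$, and \eqref{eq:main} follows. Its right side is continuous
in $t$, so it also bounds the one-sided limits.
\end{proof}

\begin{remark}
Inequality \eqref{eq:R} also removes the factor $t^{\epsilon}$ from the first
bound of Theorem~\ref{thm:HL}\,\textit{(ii)}. With $A=\kappa+1$,
Proposition~\ref{prop:kappa} gives
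\[
\Sigma_A(T)\le S(\Theta,T)+\sum_{k\ge0}2^{-kA}S(\Theta,2^{k+1}T)
\ll T^{\kappa}(\log 2T)^{d-2}.
\]
The choice $T^{1+\kappa}=t^{d-1}(\log t)^{2-d}$ then yields
\[
E(t)\ll_{\bfw} t^{\frac{\kappa}{1+\kappa}(d-1)}\,
(\log t)^{\frac{d-2}{1+\kappa}}\qquad(t\ge3).
\]
A bound of this form with the factor $(\log t)^{d-1}$ is announced in
\cite[Section 1]{Sk}; compare the estimates of lattice sums in \cite{Sk2}.
\end{remark}

\end{document}
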